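\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dx{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Co}{\mathcal{O}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lb}{\mathfrak{L}_{b}}
\newcommand{\tO}{\widetilde{\Omega}}

\title{\bf Bound states of curved quantum tubes\\ in strong homogeneous magnetic fields}
\author{Claude}
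\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Dirichlet magnetic Laplacian is studied in a bent three-dimensional tube of fixed circular cross section, straight outside a compact set, in a homogeneous field of large intensity~$b$. Duclos and Exner conjectured that such a field removes the curvature-induced bound states of a waveguide, which is known to be false for planar strips. We decide the question in dimension three for every reference curve and for an open dense set of radii and field directions. If the tube contains a segment parallel to the field which is longer than all those in its straight ends, the number of bound states grows at least linearly in~$b$. Otherwise a Hardy inequality holds at the threshold and the discrete spectrum is empty. The two regimes are determined explicitly for planar bends, where both occur for open sets of directions. The bound states also disappear whenever the field is parallel to one of the ends.
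\end{abstract}

\section{Introduction}
We study a charged quantum particle confined to the tube $\Omega$ of radius~$a$ about a curve $\gamma$ in~$\R^3$ which is straight outside a compact set. The tube is placed in the homogeneous magnetic field $b\,\e$, where $\e$ is a unit vector and $b>0$. The Hamiltonian is the Dirichlet realization $\Lb$ of
\begin{equation}\label{Laplace}
(-i\nabla+b\A)^2\qquad\mbox{on}\qquad L^2(\Omega),\qquad \mathrm{curl}\,\A=\e .
\end{equation}
The geometry is fixed and $b$ tends to infinity.

Without magnetic field, any bend produces an eigenvalue below the essential spectrum \cite{GJ92,DE95,CDFK05}. A \emph{compactly supported} field works against this effect. Ekholm and Kova\v r\'\i k \cite{EK05} showed that it induces a Hardy inequality in a straight strip. Krej\v ci\v r\'\i k and Raymond \cite{KR14} extended this inequality to all dimensions, and proved that the discrete spectrum is empty if the field is strong and does not vanish on the curved part of the waveguide. They also derived effective operators for shrinking cross sections, with $ab$ bounded (see also \cite{HLT19}). These repulsion results rely on the diamagnetic inequality, and on the fact that a local field does not move the essential spectrum.

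A \emph{homogeneous} field raises the eigenvalues and the essential spectrum simultaneously, so that diamagnetism gives no information. In the mid-nineties Duclos and Exner conjectured, for curved strips, that a strong homogeneous field destroys the discrete spectrum; the history is told in \cite[Sec.~1.3]{BLRR}. Bon-Lavigne, Le~Treust, Raymond and Royer \cite{BLRR} disproved the conjecture for thin strips whose squared curvature has a unique non-degenerate maximum. For three-dimensional tubes of fixed radius we know of no result in either direction. The question is thus:
\begin{center}
``Which bent tubes keep their bound states in a strong homogeneous field?''
\end{center}
We show that the answer is geometric. Let $\ell$ be the supremum of the lengths of the segments parallel to $\e$ contained in $\Omega$, and let $\ell_\infty\leq\ell$ be the same quantity for the straight ends. For every curve, and for all $(a,\e)$ outside a closed nowhere dense set, \emph{bound states exist for large $b$ if and only if $\ell>\ell_\infty$}. For instance, a tube with a single planar bend of angle $\alpha_0<\pi$ keeps its bound states for a fraction $\alpha_0/\pi$ of the field directions, and loses them for the remaining fraction. So the behaviour predicted by Duclos and Exner does occur in dimension three, on an open set of directions.

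The role of $\ell$ comes from the classical principle that a strong field reduces the motion to one-dimensional problems along the field lines \cite{AHS78,R98}; see \cite{Baur} for Dirichlet problems in bounded domains. It readily gives bound states when $\ell>\ell_\infty$. It says nothing when $\ell=\ell_\infty$, and this case is not exceptional, because the ends always contain segments of length $\ell_\infty$. One must then exclude eigenvalues arbitrarily close to a threshold which is not explicitly known. The difficulty is that the kinetic energy available along an end turns out to be of order $b^{-2}$, whereas a spatial cutoff costs an energy of order~$1$. We combine three ingredients: the non-degeneracy of the band function of a tilted cylinder; a decay estimate away from the longest segments, obtained by correcting cutoffs with a $\bar\dr$-equation in the manner of H\"ormander \cite{Ho65}; and a rigidity argument, showing that a tube for which $\ell=\ell_\infty$ holds stably lies inside a straight cylinder near each of its longest segments.

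The results are stated in Section~\ref{main}. Straight cylinders are analysed in Section~\ref{straight}, and the Hardy inequalities are proved in Section~\ref{rep}. Section~\ref{geo} contains the construction of bound states and the geometric arguments.

\section{Main results}\label{main}

\subsection{Three-dimensional waveguides}
Let $\gamma:\R\to\R^3$ be a smooth curve parameterized by arc length. We assume that $\gamma''$ has compact support and is not identically zero, and we denote by $T_\pm$ the value of $\gamma'$ near $\pm\infty$. We also assume that there is $a_0>0$ such that
$$
a_0\sup|\gamma''|\leq1\quad\mbox{and}\quad (s,v)\mapsto\gamma(s)+v\ \mbox{ is injective on }\ \{v\perp\gamma'(s),\ |v|<a_0\}.
$$
For $0<a<a_0$ the waveguide is
$$\Omega=\Omega_a=\{x\in\R^3:\dist(x,\gamma)<a\}.$$
The nearest point projection on $\gamma$ and the function $\dist(\cdot,\gamma)^2$ are smooth in $\Omega_{a_0}$. Outside a compact set, $\Omega$ consists of two half-cylinders at positive distance from each other, which we call its \emph{ends}.

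\subsection{Magnetic field}
Let $\vartheta_\pm\in[0,\pi/2]$ be the angle between the lines $\R\e$ and $\R T_\pm$, and let $\vartheta=\min(\vartheta_-,\vartheta_+)$. For $\theta\in[0,\pi/2]$, we denote by $b+\nu_b(\theta)$ the bottom of the spectrum of the operator \eqref{Laplace} in a straight circular cylinder of radius $a$ making the angle $\theta$ with $\e$. The spectrum of such a cylinder is a half-line. By Persson's theorem (see \cite{FH10}) and by translating Weyl sequences into the ends, we have:
\begin{equation}\label{ess}
\sigma_{\mathsf{ess}}(\Lb)=[\Sigma_b,+\infty),\qquad \Sigma_b=b+\min\big(\nu_b(\vartheta_-),\nu_b(\vartheta_+)\big).
\end{equation}
Let $\mathcal N(b)$ be the number of eigenvalues of $\Lb$ below $\Sigma_b$, counted with multiplicity.

\subsection{The dichotomy}
A \emph{chord} of an open set is a connected component of its intersection with a line parallel to $\e$. We let:
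$$
\ell=\sup\{|I|: I\mbox{ is a chord of }\Omega\},\qquad \ell_\infty=\frac{2a}{\sin\vartheta}.
$$
Thus $\ell_\infty$ is the length of the longest chords in the ends, and $\ell\geq\ell_\infty$.

\begin{theorem}\label{dichotomy}
For every curve $\gamma$ as above there is an open dense set $\mathcal G\subset(0,a_0)\times\mathbb S^2$ with the following property. For each $(a,\e)\in\mathcal G$ there exist $b_0,c>0$ such that, for all $b\geq b_0$:
\begin{enumerate}[\rm(i)]
\item if $\ell>\ell_\infty$, then $\mathcal N(b)\geq c\,b$;
\item if $\ell=\ell_\infty$, then the discrete spectrum of $\Lb$ is empty, and
\begin{equation}\label{Hardy}
\int_\Omega|(-i\nabla+b\A)\psi|^2-\Sigma_b|\psi|^2\dx x\geq\frac{c}{b^2}\int_\Omega\frac{|\psi|^2}{1+|x|^2}\dx x,\qquad\forall\psi\in C_0^\infty(\Omega).
\end{equation}
\end{enumerate}
\end{theorem}

The theorem is the combination of the next three statements. The first two involve no genericity assumption.

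\begin{proposition}\label{binding}
Assume that $\ell>\ell_\infty$. Let $\mathcal A>0$ be the area of the projection on $\e^\perp$ of the union of the chords longer than $\ell_\infty$. Then:
$$
\lim_{b\to+\infty}\big(\inf\sigma(\Lb)-b\big)=\frac{\pi^2}{\ell^2},\qquad \liminf_{b\to+\infty}\frac{\mathcal N(b)}{b}\geq\frac{\mathcal A}{2\pi}.
$$
\end{proposition}

\begin{definition}
Let $0<\vartheta<\pi/2$. A \emph{critical segment} is a closed segment of length $\ell_\infty$, parallel to $\e$ and contained in $\overline\Omega$. We say that condition~(C) holds if each critical segment has an open neighbourhood $U$ such that $\Omega\cap U\subset\Cy$ for some open circular cylinder $\Cy$ of radius $a$ making the angle $\vartheta$ with~$\e$.
\end{definition}

\begin{theorem}\label{repulsion}
If {\rm(C)} holds, there exist $b_0,c>0$ such that \eqref{Hardy} holds for all $b\geq b_0$.
\end{theorem}

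Let $\mathcal P$ be the open dense set of pairs $(a,\e)$ such that $0<\vartheta<\pi/2$ and, unless $T_+=\pm T_-$, $\vartheta_+\neq\vartheta_-$.

\begin{proposition}\label{rigidity}
The set $\mathcal P_1=\{(a,\e)\in\mathcal P:\ell>\ell_\infty\}$ is open, and {\rm(C)} holds at every interior point of $\mathcal P\setminus\mathcal P_1$.
\end{proposition}

Theorem~\ref{dichotomy} follows by taking for $\mathcal G$ the union of $\mathcal P_1$ and of the interior of $\mathcal P\setminus\mathcal P_1$.

\subsection{Field parallel to an end}
The directions $\e=\pm T_\pm$ are not in $\mathcal P$. For them $\Sigma_b$ is exponentially close to the Landau level~$b$, and the geometry of the bend plays no role.

\begin{theorem}\label{parallel}
Let $0<a<a_0$ and $\vartheta=0$. For $b$ large enough, \eqref{Hardy} holds with $c/b^2$ replaced by $\exp(-ba^2/2)$. In particular, the discrete spectrum of $\Lb$ is empty.
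\end{theorem}

\subsection{Planar bends}
We call $\gamma$ a \emph{simple bend} of angle $\alpha_0\in(0,\pi)$ if it lies in a plane $P$ and if, in an orthonormal basis of $P$, $\gamma'=(\cos\alpha,\sin\alpha)$ with $0\leq\alpha(s)\leq\alpha_0$, $\alpha=0$ near $-\infty$ and $\alpha=\alpha_0$ near $+\infty$. Let $\mathcal S\subset P$ be the closed double sector formed by the real multiples of the tangent vectors of $\gamma$, and let $\e_P$ be the orthogonal projection of $\e$ on $P$.

\begin{corollary}\label{bend}
Let $\gamma$ be a simple bend and $0<a<a_0$. If $\e_P$ is in the interior of $\mathcal S$, then $\mathcal N(b)\geq cb$ for large $b$. If $\e_P\notin\mathcal S$, then \eqref{Hardy} holds for large $b$ and the discrete spectrum is empty.
\end{corollary}

\begin{remark}
For a simple bend, only directions on two great circles remain undecided. These circles meet at the normal to $P$, which is the analogue of the planar setting of \cite{BLRR}. We make no claim about this direction. For a general curve, we do not prove that the complement of $\mathcal G$ has measure zero.
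\end{remark}

\begin{remark}
In \cite{KR14} a local magnetic field is compared with twisting, since each of them induces a Hardy inequality (see \cite{EKK08} for twisting). With a homogeneous field the picture is different. The proof of Proposition~\ref{binding} applies to any cross section. Take a straight tube with non-circular elliptic cross section, locally twisted by half a turn, and let $\e$ be parallel to the minor axis of the ends. Then $\ell>\ell_\infty$, so that the twist \emph{creates} at least $cb$ bound states for large $b$.
\end{remark}

\subsection{Factorization of the quadratic form}
In the proofs we choose coordinates $x=(x',x_3)$ in which $\e=(0,0,1)$, and we take $\A=(-x_2,0,0)$. Rigid motions preserving $\e$ act by changes of gauge. For an open set $U$, let $\Ha(U)$ be the closure of $C_0^\infty(U)$ in the norm $\|\psi\|+\|(-i\nabla+b\A)\psi\|$. We introduce the annihilation operator
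$$Z=\dr_2+i\dr_1+bx_2 ,$$
which satisfies $ZZ^*=Z^*Z+2b$. For $\psi\in\Ha(U)$ we have the standard identity:
\begin{equation}\label{q}
q(\psi):=\|(-i\nabla+b\A)\psi\|^2-b\|\psi\|^2=\|Z\psi\|^2+\|\dr_3\psi\|^2 .
\end{equation}
The restriction of $\psi$ to almost every chord $I$ belongs to $H^1_0(I)$. The Poincar\'e inequality on the chords gives:
\begin{equation}\label{Poincare}
\inf\sigma(\Lb)\geq b+\frac{\pi^2}{\ell^2},\qquad \nu_b(\theta)\geq\frac{\pi^2\sin^2\theta}{4a^2}.
\end{equation}
From now on, $C$ and $c$ denote positive constants independent of $b$.

\section{Straight cylinders}\label{straight}
Let $0<\vartheta<\pi/2$ and $\nu_b=\nu_b(\vartheta)$. Up to a rigid motion preserving $\e$, a cylinder of radius $a$ and angle $\vartheta$ is
$$
\Cy=\{|x_2|<a,\ |x_3-\beta x_1|<h(x_2)\},\qquad \beta=\cot\vartheta,\quad h(y)=\frac{\sqrt{a^2-y^2}}{\sin\vartheta}.
$$
Note that $\ell_\infty=2h(0)$. In the variables $(s,y,z)=(x_1,x_2,x_3-\beta x_1)$ we have $\Cy=\R\times\omega$ with $\omega=\{|y|<a,\ |z|<h(y)\}$. The Fourier transform in $s$, with dual variable $k=b\xi$, decomposes $q$ into the forms
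$$
q_\xi(u)=\|(Y_\xi-i\beta\dr_z)u\|^2+\|\dr_zu\|^2,\qquad Y_\xi=\dr_y+b(y-\xi),\qquad u\in H^1_0(\omega).
$$
Let $\mu_b(\xi)$ be the lowest eigenvalue of $q_\xi$, so that $\nu_b=\inf_\xi\mu_b(\xi)$. The symmetry $(y,z)\mapsto(-y,-z)$ shows that $\mu_b$ is even.

\subsection{The band function}
\begin{lemma}\label{band}
We have $\nu_b\to\pi^2/\ell_\infty^2$ as $b\to+\infty$. Moreover, for $b$ large enough:
$$\mu_b(\xi)\geq\nu_b+c\min(\xi^2,1),\qquad\forall\xi\in\R .$$
\end{lemma}

\begin{proof}
Let $\Lambda(\xi)=\pi^2/(4h(\xi)^2)$ for $|\xi|<a$. We will repeatedly use:
\begin{equation}\label{osc}
\|\dr_yu\|^2+b^2\|(y-\xi)u\|^2-b\|u\|^2=\|Y_\xi u\|^2\leq(1+\beta^2)\,q_\xi(u).
\end{equation}

\paragraph{Leading order}
If $\|u\|=1$ and $q_\xi(u)\leq M$, then \eqref{osc} gives $\|(y-\xi)u\|^2\leq C_M/b$. Since $\|\dr_zu\|^2\geq\int_\omega\Lambda(y)|u|^2$ and $\Lambda$ increases with $|y|$, we infer:
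\begin{equation}\label{far}
\liminf_{b\to+\infty}\ \inf_{|\xi|\geq\xi_0}\mu_b(\xi)\geq\Lambda(\xi_0),\qquad 0\leq\xi_0<a .
\end{equation}
Conversely, let $|\xi|<a$, $f\in C_0^\infty(-h(\xi),h(\xi))$ and $F=f(z)+i\beta(y-\xi)f'(z)$. Then:
$$
(Y_\xi-i\beta\dr_z)\big(e^{-b(y-\xi)^2/2}F\big)=\beta^2(y-\xi)e^{-b(y-\xi)^2/2}f''.
$$
After multiplication by a cutoff in $y$ equal to $1$ near $\xi$, the function $e^{-b(y-\xi)^2/2}F$ is supported in $\omega$, and its Rayleigh quotient tends to $\|f'\|^2/\|f\|^2$. Hence $\mu_b(\xi)\to\Lambda(\xi)$ for $|\xi|<a$, and $\nu_b\to\Lambda(0)=\pi^2/\ell_\infty^2$.

\paragraph{Spectral gap at $\xi=0$}
Extend $u\in H^1_0(\omega)$ by zero and write $u=\Gamma(y)f(z)+u^\perp$, where $\Gamma$ is the normalized Gaussian in the kernel of $Y_0$ and $f=\int\Gamma u\dx y$. Then $f\in H^1_0(-h(0),h(0))$, $\|f'\|^2\leq q_0(u)$ and $2b\|u^\perp\|^2\leq\|Y_0u\|^2\leq Cq_0(u)$. If $f$ is orthogonal to $\cos(\pi z/\ell_\infty)$, we get:
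$$\|u\|^2\leq\Big(\frac1{4\Lambda(0)}+\frac Cb\Big)q_0(u).$$
So the second eigenvalue of $q_0$ is larger than $3\Lambda(0)$ for large $b$.

\paragraph{Uniform analyticity}
Let $\theta\in C_0^\infty(-a/2,a/2)$ be real and equal to $1$ on $[-a/4,a/4]$. For small real $\xi$, the map
$$
(y,z)\mapsto\big(y+\xi\theta(y),\,g_\xi(y)z\big),\qquad g_\xi(y)=\frac{h(y+\xi\theta(y))}{h(y)},
$$
is a diffeomorphism of $\omega$, equal to the identity for $|y|\geq a/2$. The associated unitary operator transforms $q_\xi$ into
$$
\tilde q_\xi(u)=\|(Y_0-i\beta\dr_z+R_\xi)u\|^2+\|g_\xi^{-1}\dr_zu\|^2,
$$
where
$$
R_\xi=\Big(\frac1{1+\xi\theta'}-1\Big)\dr_y+b\,\xi(\theta-1)+c_{1,\xi}\,\dr_z+c_{0,\xi}.
$$
The functions $c_{0,\xi}$, $c_{1,\xi}$ and $g_\xi^{-1}-1$ do not depend on $b$. They are holomorphic in $\xi$ near $0$ and uniformly $O(|\xi|)$ on $\omega$. The first two terms of $R_\xi$ vanish for $|y|\leq a/4$. Let $\chi(y)$ be a cutoff equal to $0$ for $|y|\leq a/8$ and to $1$ for $|y|\geq a/4$. By \eqref{osc} and $\|u\|^2\leq Cq_0(u)$, we have for large $b$:
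$$
\|\dr_y(\chi u)\|^2+b^2\|\chi u\|^2\leq C\|Y_0(\chi u)\|^2\leq Cq_0(u).
$$
Thus $\|R_\xi u\|^2\leq C|\xi|^2q_0(u)$. It follows that $\tilde q_\xi$ extends to a holomorphic family of forms on a complex disc independent of $b$, with
$$|\tilde q_\xi(u)-q_0(u)|\leq C|\xi|\,q_0(u).$$
The circle of centre $\Lambda(0)$ and radius $\Lambda(0)$ encloses only the simple eigenvalue $\mu_b(0)$ of $q_0$, and stays at a distance at least $\Lambda(0)/2$ from its spectrum. By analytic perturbation theory \cite[Ch.~VII, \S4]{Kato}, $\mu_b$ extends holomorphically to a smaller disc, still independent of $b$, with values inside this circle.

By Vitali's convergence theorem, $\mu_b''\to\Lambda''$ uniformly on some interval $[-\xi_0,\xi_0]$. Since $\Lambda''>0$ and $\mu_b$ is even, $\mu_b(\xi)\geq\mu_b(0)+c\xi^2$ on this interval for large $b$. For $|\xi|\geq\xi_0$ we use \eqref{far} and $\Lambda(\xi_0)>\Lambda(0)$. In particular $\nu_b=\mu_b(0)$, and the lemma follows.
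\end{proof}

\subsection{A Hardy inequality for interrupted cylinders}
\begin{lemma}\label{Hardy-cyl}
Fix a slab $\{s_0\leq s\leq s_0+r_0\}$ with $r_0>0$. For $b$ large enough and all $\phi\in\Ha(\Cy)$ vanishing in the slab:
$$q(\phi)-\nu_b\|\phi\|^2\geq\frac c{b^2}\int_\Cy\frac{|\phi|^2}{1+s^2}\dx x .$$
\end{lemma}
\begin{proof}
We view $\phi$ as a function of $s$ with values in $L^2(\omega)$. Lemma~\ref{band} and the bound $4\sin^2(kr_0/2)\leq C\min(k^2,1)$ give:
$$
q(\phi)-\nu_b\|\phi\|^2\geq\frac c{b^2}\int_\R\min(k^2,1)\|\hat\phi(k)\|^2\dx k\geq\frac{c'}{b^2}\int_\R\|\phi(s+r_0)-\phi(s)\|^2\dx s .
$$
For $s\in(s_0,s_0+r_0)$, the sequence $f_n=\|\phi(s+nr_0)\|$ satisfies $f_0=0$. We apply the discrete Hardy inequality $\sum_{n\neq0}f_n^2/n^2\leq4\sum_{n\in\mathbb Z}|f_{n+1}-f_n|^2$ and integrate in $s$.
\end{proof}

\section{Repulsive effect of strong fields}\label{rep}

\subsection{Preliminaries}
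In this subsection and the next one we assume (C) and write $\nu_b=\nu_b(\vartheta)$. By \eqref{ess}, \eqref{Poincare} and Lemma~\ref{band}, $\Sigma_b=b+\nu_b$ for large $b$.

\paragraph{Critical segments}
Let $\sigma$ be a critical segment, and let $U$ and $\Cy$ be given by (C), so that $\overline\Omega\cap U\subset\overline\Cy$. The segments parallel to $\e$ in $\overline\Cy$ have length at most $\ell_\infty$, with equality only for those centred on the axis and ending on $\dr\Cy$. Hence $\sigma$ cannot be prolonged in $\overline\Omega$. In particular $\ell=\ell_\infty$, and distinct critical segments are disjoint.

At the upper endpoint $p$ of $\sigma$, the sets $\Omega$ and $\Cy$ have the same outer unit normal $N$. The axis of $\Cy$ passes through $p-aN$, which is a point of $\gamma$, and it is directed by $\e-(\e\cdot N)N\neq0$. So $\Cy$ is determined by $\sigma$. It is therefore a locally constant function on the closed set $K$ of midpoints of critical segments. Outside a large ball, $K$ consists of the axes of the ends of angle $\vartheta$. Consequently there are finitely many cylinders $\Cy_1,\dots,\Cy_n$, and $K$ is the disjoint union of closed subsets $K_j$ of their axes. No $K_j$ is a whole line: otherwise the points $p-aN$ would fill this line, and $\gamma$ would be straight.

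\paragraph{An enlarged domain}
Let $K_j'$ be the projection of $K_j$ on the $x'$-plane. We define the columns:
$$
\Co_j(r)=\{x\in\Cy_j:\dist(x',K_j')<r\},\qquad \Co(r)=\bigcup_j\Co_j(r).
$$
By compactness, and since the ends are exact cylinders, we can fix $\rho\in(0,a/2)$ such that:
\begin{enumerate}[(a)]
\item the sets $\overline{\Co_j(\rho)}$ are disjoint;
\item $\overline{\Co_j(\rho)}\cap\dr\Cy_j$ does not meet $\Omega$;
\item $\Co_j(\rho)$ misses a slab of $\Cy_j$ as in Lemma~\ref{Hardy-cyl}.
\end{enumerate}
We let:
$$\tO=\Omega\cup\Co(\rho),\qquad W=\dist(\cdot,\Omega).$$
The set $\tO\setminus\Omega$ is bounded. The potential $W$ vanishes on $\Omega$ and compensates for the enlargement. By (a) and (b), a chord of $\tO$ is either a chord of $\Cy_j$ contained in $\Co_j(\rho)$, or a chord of $\Omega$ disjoint from $\Co(\rho)$. In both cases its length is at most $\ell_\infty$.

\begin{lemma}\label{gap}
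There is $\delta\in(0,1)$ such that, for $b$ large enough, for every chord $I$ of $\tO$ outside $\Co(\rho/4)$ and every $f\in H^1_0(I)$:
$$\int_I|f'|^2+(W-\nu_b-b^{-2})|f|^2\dx x_3\geq\delta\int_I|f'|^2+|f|^2\dx x_3 .$$
\end{lemma}
\begin{proof}
Since $\nu_b\to\pi^2/\ell_\infty^2$ and $W\geq0$, it suffices to show that the lowest Dirichlet eigenvalue of $-\dr_3^2+W$ on these chords exceeds $\pi^2/\ell_\infty^2$ by a fixed amount. Suppose that it tends to $\pi^2/\ell_\infty^2$ along a sequence $I_m$. Then $|I_m|\to\ell_\infty$. In the remote part of the ends, the chords outside $\Co(\rho/4)$ have length at most a constant smaller than $\ell_\infty$. So the $I_m$ stay bounded, and a subsequence converges to a segment $\sigma$ of length $\ell_\infty$. By continuity of $W$, the lowest eigenvalue on $\sigma$ equals $\pi^2/\ell_\infty^2$, which forces $W=0$ on $\sigma$. Thus $\sigma$ is critical and its midpoint lies in the open set $\Co(\rho/4)$. Then $I_m$ meets $\Co(\rho/4)$ for large $m$, a contradiction.
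\end{proof}

The next lemma will be used to cancel the commutator of $Z$ with a cutoff, while respecting the Dirichlet condition.

\begin{lemma}\label{dbar}
Let $\zeta$ be a smooth function on $\Co(\rho)$, constant on each chord, bounded together with its gradient, and vanishing outside $\Co(\rho/2)$. Let $f=\zeta f$ belong to $H^1_0$ on almost every chord, with $f,\dr_3f\in L^2$. Then there is $v\in\Ha(\Co(\rho))$, supported in the support of $\zeta$, such that:
$$\|Zv-f\|+\|\dr_3v\|+\|v\|\leq Cb^{-1/2}\big(\|f\|+\|\dr_3f\|\big).$$
\end{lemma}
\begin{proof}
We work in one column, with the notation of Section~\ref{straight}. There $|x_2|<a/2$, so that $\tau=(x_3-\beta x_1)/h(x_2)\in(-1,1)$ has bounded gradient. In the variables $(x',\tau)$ the Jacobian is bounded above and below, $\dr_3=h^{-1}\dr_\tau$, and
$$Z=Z_0+m\,\dr_\tau .$$
Here $m$ is bounded and independent of $b$, and $Z_0=\dr_2+i\dr_1+bx_2$ acts at fixed $\tau$. On $L^2(\R^2)$ we have $Z_0Z_0^*\geq2b$. Hence $G=Z_0^*(Z_0Z_0^*)^{-1}$ satisfies:
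$$Z_0G=1,\qquad\|G\|\leq(2b)^{-1/2}.$$
By the planar version of \eqref{q}, $G$ maps $L^2(\R^2)$ continuously into $\Ha(\R^2)$. We extend $f$ by zero to $\R^2\times(-1,1)$ and let $v=\zeta Gf$. As $G$ acts only on $x'$, it commutes with $\dr_\tau$ and preserves the Dirichlet condition at $\tau=\pm1$. So $v\in\Ha(\Co(\rho))$, and the estimate follows from:
$$
Zv-f=[Z_0,\zeta]\,Gf+m\zeta\,G\dr_\tau f,\qquad \dr_\tau v=\zeta\,G\dr_\tau f .\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{repulsion}}
With $\delta$ given by Lemma~\ref{gap}, we introduce the weight
$$w=(1+\delta^2|x'|^2)^{-1},\qquad|\nabla w|\leq\delta w .$$
It tends to zero at infinity in $\tO$, because $\vartheta>0$. Let $\eta=c_0b^{-2}$, with $c_0\in(0,1)$ to be chosen. It is enough to prove that the form
$$q(\psi)+\int_{\tO}(W-\nu_b-\eta w)|\psi|^2\dx x$$
is non-negative on $\Ha(\tO)$ for large $b$.

Assume that it is not. Its essential spectrum is $[0,+\infty)$, so it has an eigenvalue $-\lambda<0$, with $\lambda\leq\nu_b+\eta$. The potential $V=W-\nu_b-\eta w+\lambda$ is bounded uniformly in $b$ and $c_0$. An associated eigenfunction $\psi$ satisfies:
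\begin{equation}\label{weak}
\int_{\tO}Z\psi\,\overline{Z\phi}+\dr_3\psi\,\overline{\dr_3\phi}+V\psi\overline\phi\dx x=0,\qquad\forall\phi\in\Ha(\tO).
\end{equation}
The constants below do not depend on $c_0$. We normalize $\psi$ by $\int w|\psi|^2=1$ and we let:
$$
\En(r)=\int_{\tO\setminus\Co(r)}w\big(|Z\psi|^2+|\dr_3\psi|^2+|\psi|^2\big)\dx x .
$$
For a real function $\chi$ we write $\dot\chi=[Z,\chi]=\dr_2\chi+i\dr_1\chi$. Taking $\phi=w\psi$ in \eqref{weak} and using $|\dot w|\leq w$, we get $\En(r)\leq C$ for all $r$.

\paragraph{Decay away from the critical segments}
Fix $\rho/4\leq r<r'\leq\rho/2$. We claim that:
\begin{equation}\label{step}
\En(r')\leq Cb^{-1/2}\En(r).
\end{equation}
Let $\chi:\tO\to[0,1]$ be smooth with bounded gradient, constant on each chord, equal to $0$ on $\Co(r)$ and to $1$ outside $\Co(r')$. We choose it together with a function $\zeta$ as in Lemma~\ref{dbar}, supported in $\Co(r')\setminus\Co(r)$ and equal to $1$ on the support of $\nabla\chi$. We apply this lemma to $f=w^{1/2}\dot\chi\psi$. It provides $v$, supported outside $\Co(r)$, with
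\begin{equation}\label{v}
\|Zv-f\|+\|\dr_3v\|+\|v\|\leq Cb^{-1/2}\En(r)^{1/2}.
\end{equation}
We use in \eqref{weak} the test function $\phi=w\chi\psi-w^{1/2}v$. The term $w\dot\chi\psi=w^{1/2}f$ combines with $w^{1/2}Zv$, and we find:
$$
Z\phi=w\chi Z\psi+\dot w\chi\psi-w^{1/2}(Zv-f)-\tfrac12w^{-1/2}\dot w\,v,\qquad
\dr_3\phi=w\chi\dr_3\psi-w^{1/2}\dr_3v .
$$
With \eqref{v} and the Cauchy--Schwarz inequality, we deduce:
$$
\int_{\tO}w\chi\big(|Z\psi|^2+|\dr_3\psi|^2+V|\psi|^2\big)\dx x\leq\frac\delta2\int_{\tO}w\chi\big(|Z\psi|^2+|\psi|^2\big)\dx x+Cb^{-1/2}\En(r).
$$
The function $w\chi$ is constant on each chord and vanishes on $\Co(\rho/4)$, and $V\geq W-\nu_b-b^{-2}$. By Lemma~\ref{gap}, the left-hand side is at least $\delta\int w\chi(|Z\psi|^2+|\dr_3\psi|^2+|\psi|^2)$. This proves \eqref{step}. Applying it six times between $\rho/4$ and $\rho/2$, we obtain:
\begin{equation}\label{decay}
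\int_{\tO\setminus\Co(\rho/2)}w|\psi|^2\dx x\leq Cb^{-3}.
\end{equation}

\paragraph{Comparison with the cylinders}
For each $j$, let $\chi_j^{\sf col}:\tO\to[0,1]$ be smooth with bounded gradient, equal to $1$ on $\Co_j(\rho/2)$ and to $0$ outside $\Co_j(3\rho/4)$. Let $\chi_j^{\sf end}:\tO\to[0,1]$ be smooth, supported far out in those ends which lie in $\Cy_j$, and equal to $1$ near infinity in them. If there is no such end, we take $\chi_j^{\sf end}=0$. We let:
$$\chi_j=1-(1-\chi_j^{\sf col})(1-\chi_j^{\sf end}).$$
Then $\chi_j=1$ on $\Co_j(\rho/2)$, and $\nabla\chi_j$ has bounded support and vanishes on $\Co(\rho/2)$. Moreover $\chi_j\psi\in\Ha(\Cy_j)$, and by (c) this function vanishes in a fixed slab.

Taking $\phi=\chi_j^2\psi$ in \eqref{weak} gives the localization formula
$$q(\chi_j\psi)+\int V|\chi_j\psi|^2\dx x=\int|\nabla\chi_j|^2|\psi|^2\dx x .$$
We have $V\geq-\nu_b-\eta w$ and $|\nabla\chi_j|^2\leq Cw$. With \eqref{decay} and Lemma~\ref{Hardy-cyl}, we infer:
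$$
\frac c{b^2}\int w|\chi_j\psi|^2\dx x\leq q(\chi_j\psi)-\nu_b\|\chi_j\psi\|^2\leq\eta+Cb^{-3}.
$$
We sum over $j$. By \eqref{decay} again, $\sum_j\int w|\chi_j\psi|^2\geq1/2$ for large $b$, whence
$$\frac c2\leq n\,(c_0+Cb^{-1}).$$
This is impossible if $c_0\leq c/(4n)$ and $b$ is large. Theorem~\ref{repulsion} is proved.

\subsection{Proof of Theorem~\ref{parallel}}
Let $\nu_b=\nu_b(0)$. The remote part of an end parallel to $\e$ is the product of a disc of radius $a$ with a half-line. Let $\Omega^\infty$ be the union of these parts (there are one or two), and let $\Omega^0=\Omega\setminus\overline{\Omega^\infty}$. We cut the ends far enough for $\Omega^0$ to contain a straight piece of unit length next to each cut, and we denote one of these pieces by $D\times J$. The chords of $\Omega^0$ have uniformly bounded length.

In the symmetric gauge centred in $D$, the function $e^{-b|x'|^2/4}$ is annihilated by $Z$. Cutting it off near $\dr D$, we get for every $a'<a$:
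\begin{equation}\label{nu0}
\nu_b\leq C_{a'}\,e^{-ba'^2/2}.
\end{equation}
By \eqref{ess} and \eqref{Poincare}, $\Sigma_b=b+\nu_b$ for large $b$. For $\psi\in C_0^\infty(\Omega)$ we let $E=\int_{\Omega^0}|Z\psi|^2+|\dr_3\psi|^2\dx x$. On each horizontal section of $\Omega^\infty$ we have $\int|Z\psi|^2\geq\nu_b\int|\psi|^2$. Therefore:
\begin{equation}\label{split}
q(\psi)-\nu_b\|\psi\|^2\geq E-\nu_b\|\psi\|^2_{\Omega^0}+\|\dr_3\psi\|^2_{\Omega^\infty}.
\end{equation}

\paragraph{Blocked field lines}
A ball of radius $a$ contained in $\overline\Omega$ is centred on $\gamma$. As $\gamma$ is not straight, $D\times\R$ is not contained in $\overline\Omega$. So there is a disc $D_0\subset D$ over which no line parallel to $\e$ is contained in $\Omega$. A chord of $\Omega^0$ either has an endpoint on $\dr\Omega$, or joins the two components of $\Omega^\infty$. In the latter case it crosses $D\times J$ and its whole line lies in $\Omega$. The one-dimensional Poincar\'e inequalities yield:
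\begin{equation}\label{blocked}
\|\psi\|^2_{\Omega^0}\leq C\big(E+\|\psi\|^2_{D\times J}\big),\qquad\|\psi\|^2_{D_0\times J}\leq CE .
\end{equation}

\paragraph{A planar estimate}
We follow an argument of \cite{EKP16,HS17}. Let $D_1$ be a closed disc in the interior of $D_0$, and let $D'=D\setminus D_1$. Let $\varphi$ solve $-\Delta\varphi=1$ in $D'$ with $\varphi=0$ on $\dr D'$. Comparing with the solution in $D$, the strong maximum principle gives $0\leq\varphi\leq\varphi_*$ with $\varphi_*<a^2/4$.

For $u=e^{b\varphi}v\in H^1_0(D')$ we have $Zu=e^{b\varphi}Z'v$, where $Z'$ is the annihilation operator of the potential $\A'=(-x_2-\dr_2\varphi,\dr_1\varphi)$. Since $\mathrm{curl}\,\A'=0$, the diamagnetic inequality gives:
$$
\|Zu\|^2\geq\|Z'v\|^2=\|(-i\nabla+b\A')v\|^2\geq c\|v\|^2\geq c\,e^{-2b\varphi_*}\|u\|^2 .
$$
We apply this to $\chi\psi(\cdot,x_3)$ for $x_3\in J$, where $\chi=0$ near $D_1$ and $\chi=1$ outside $D_0$. With \eqref{blocked} we obtain:
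$$\|\psi\|^2_{\Omega^0}\leq Ce^{2b\varphi_*}E .$$
By \eqref{nu0}, $\nu_be^{2b\varphi_*}\to0$. So the right-hand side of \eqref{split} is at least $\frac12(E+\|\dr_3\psi\|^2_{\Omega^\infty})$ for large $b$. Finally, the one-dimensional Hardy inequality in the ends gives:
$$
\int_\Omega\frac{|\psi|^2}{1+|x|^2}\dx x\leq C\big(\|\dr_3\psi\|^2+\|\psi\|^2_{\Omega^0}\big)\leq Ce^{2b\varphi_*}\big(E+\|\dr_3\psi\|^2_{\Omega^\infty}\big).
$$
Since $2\varphi_*<a^2/2$, the theorem follows.

\section{Geometry of the longest chords}\label{geo}

\subsection{Proof of Proposition~\ref{binding}}
Consider a box $D\times I\subset\Omega$, where $D$ is a disc of radius $r$ and $I$ is an interval. Let $0<r_1<r_2<r$, and let $\chi$ be a radial cutoff supported in $D$ and equal to $1$ for $|x'|\leq r_2$. In the symmetric gauge centred in $D$, we let:
$$u_m=\chi(x')\,(x_1-ix_2)^m e^{-b|x'|^2/4},\qquad 1\leq m+1\leq br_1^2/2 .$$
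Without the cutoff, these functions are annihilated by $Z$. For the probability density proportional to $|x'|^{2m}e^{-b|x'|^2/2}$, the variable $b|x'|^2/2$ has mean and variance $m+1$. Chebyshev's inequality thus gives $\|Zu_m\|^2\leq Cb^{-1}\|u_m\|^2$, uniformly in $m$. By rotational symmetry the $u_m$ are mutually orthogonal, and so are the $Zu_m$. Multiplying by the Dirichlet ground state of $I$, we obtain a subspace of $\Ha(D\times I)$ of dimension $\lfloor br_1^2/2\rfloor$ on which
$$q(\psi)\leq\Big(\frac{\pi^2}{|I|^2}+\frac Cb\Big)\|\psi\|^2 .$$
Choosing $|I|$ close to $\ell$ and using \eqref{Poincare}, we get the first assertion.

The projection of the chords longer than $\ell_\infty$ is a non-empty bounded open set. Each of its points is the centre of arbitrarily small discs $D$ such that $D\times I\subset\Omega$ for some $I$ with $|I|>\ell_\infty$. By Vitali's covering theorem, finitely many such discs are disjoint and have a total area as close to $\mathcal A$ as we wish. Since $\Sigma_b\geq b+\pi^2/\ell_\infty^2$ by \eqref{Poincare}, the min-max principle gives the second assertion.

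\subsection{Proof of Proposition~\ref{rigidity}}
The function $\ell$ is lower semicontinuous in $(a,\e)$, and $\ell_\infty$ is continuous on $\mathcal P$. So $\mathcal P_1$ is open.

Let $(a,\e)$ be an interior point of $\mathcal P\setminus\mathcal P_1$. By the definition of $\mathcal P$, one vector $T\in\{T_-,T_+\}$ realizes the angle $\vartheta$ for all directions near $\e$. We denote by $x^\perp$ the component of $x$ orthogonal to $T$. There is $\delta>0$ such that, for $a\leq a'\leq a+\delta$, every segment whose direction is close enough to $\e$ satisfies:
\begin{equation}\label{stable}
[x,y]\subset\Omega_{a'}\quad\Longrightarrow\quad|(y-x)^\perp|\leq2a' .
\end{equation}
Let $[p_{-1},p_1]$ be a critical segment, with $p_1-p_{-1}=\ell_\infty\e$. Then $(p_1-p_{-1})^\perp=2aN$, where $N=\e^\perp/|\e^\perp|$. Letting $a'\downarrow a$ in \eqref{stable}, we see that the segment cannot be prolonged in $\overline\Omega$. Hence $p_{\pm1}\in\dr\Omega$.

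\paragraph{Moving the endpoints}
We claim that, for all $x_{\pm1}\in\overline\Omega$ close enough to $p_{\pm1}$:
\begin{equation}\label{width}
|(x_1-x_{-1})^\perp|\leq2a .
\end{equation}
This is not immediate, because $[x_{-1},x_1]$ may leave $\overline\Omega$; we use the freedom in the radius. Let $p_t$ and $x_t$, $t\in[-1,1]$, be the affine parameterizations of the two segments, and let $\eps=\max_\pm|x_{\pm1}-p_{\pm1}|$. The function
$$g(t)=\dist(x_t,\gamma)^2-\dist(p_t,\gamma)^2$$
satisfies $g(\pm1)\leq0$ and $|g'|\leq C\eps$. Thus $\dist(x_t,\gamma)\leq a+C\eps(1-|t|)$, with a new constant $C$. Fix a small $\delta'\in(0,\delta)$ and assume that $C\eps<\delta'$. For any vector $v$ with $|v|<\delta'$ we get:
$$\dist(x_t+tv,\gamma)\leq a+C\eps(1-|t|)+|t||v|<a+\delta' .$$
So \eqref{stable} applies to the segment $t\mapsto x_t+tv$ and gives $|(x_1-x_{-1}+2v)^\perp|\leq2a+2\delta'$. Taking the supremum over $v$, we obtain \eqref{width}.

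\paragraph{Construction of the cylinder}
Let $c_{\pm1}$ be the points of $\gamma$ nearest to $p_{\pm1}$. The closed balls of radius $a$ centred at $c_{\pm1}$ are contained in $\overline\Omega$. By \eqref{width} with $x_{-1}=p_{-1}$, the function $x\mapsto x\cdot N$, restricted to the ball centred at $c_1$, has a local maximum at $p_1$. Hence $p_1=c_1+aN$, and in the same way $p_{-1}=c_{-1}-aN$. It follows that $(c_1-c_{-1})^\perp=0$. Let $\Cy$ be the cylinder of radius $a$ about the line $c_1+\R T=c_{-1}+\R T$.

For $x_1\in\Omega$ near $p_1$, write $(x_1-c_1)^\perp=rN'$ with $|N'|=1$ and $r>0$. Then $x_{-1}=c_{-1}-aN'$ belongs to $\overline\Omega$ and is close to $p_{-1}$. So \eqref{width} reads $r+a\leq2a$, that is, $x_1\in\overline\Cy$. Since $\Omega$ is open, it is contained in $\Cy$ near $p_1$. The same holds near $p_{-1}$, and the other points of the segment lie in the open set $\Cy$. This proves~(C).

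\subsection{Proof of Corollary~\ref{bend}}
The chords and condition (C) are unchanged if we replace $\e$ by $-\e$ or reverse the orientation of $\gamma$. In both cases below $\vartheta_\pm>0$, and we let $N_\pm=(\e-(\e\cdot T_\pm)T_\pm)/\sin\vartheta_\pm$. These are unit vectors.

\paragraph{Case $\e_P\in\mathrm{int}\,\mathcal S$}
We may assume that $\vartheta=\vartheta_-$ and that the polar angle of $\e_P$ is in $(0,\alpha_0)$. Then $\e\cdot(T_-+T_+)>0$ and $|\e\cdot T_-|\geq|\e\cdot T_+|$, so that $\e\cdot T_->0$. Thus $\e=\cos\vartheta\,T_-+\sin\vartheta\,N_-$, and $N_-\cdot n>0$ for $n=(0,1)\in P$. We put the origin at the last point of the initial half-line of $\gamma$. Up to a little beyond this point, the curve is a graph $uT_-+d(u)n$, with $d=0$ for $u\leq0$ and $d>0$ for $u>0$. For a small $u>0$, consider the points
$$p_t=uT_-+aN_--t\e=u_tT_-+r_tN_-,\qquad 0\leq t<\ell_\infty,$$
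where $u_t=u-t\cos\vartheta$ and $r_t=a-t\sin\vartheta$. If $u_t\leq0$, then $|r_t|<a$ and $p_t\in\Omega$. If $u_t>0$, then $a/2\leq r_t\leq a$, and with $d=d(u_t)$ we have:
$$\dist(p_t,\gamma)^2\leq r_t^2-d\,(2r_t\,N_-\cdot n-d)<a^2 .$$
So all the $p_t$ belong to $\Omega$, including $p_0$. Hence $\ell>\ell_\infty$ and Proposition~\ref{binding} applies.

\paragraph{Case $\e_P\notin\mathcal S$}
Here $\e_P\neq0$, so that $0<\vartheta<\pi/2$. We may assume that the polar angle of $\e_P$ is in $(\alpha_0-\pi,0)$. Let $n_-=(0,-1)$ and $n_+=(\sin\alpha_0,-\cos\alpha_0)$. The projection of $N_\pm$ on $P$ is a positive multiple of $n_\pm$. Moreover $\gamma\cdot n_-$ is non-increasing and $\gamma\cdot n_+$ is non-decreasing along the curve.

Let $[p,p']$ be a critical segment with $p'-p=\ell_\infty\e$, and let $\gamma(s)$, $\gamma(s')$ be the points of $\gamma$ nearest to $p$, $p'$. Let $\star$ be the sign $-$ if $s'\geq s$, and $+$ otherwise. Then $(\gamma(s')-\gamma(s))\cdot N_\star\leq0$, and therefore:
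$$2a\leq\ell_\infty\sin\vartheta_\star=(p'-p)\cdot N_\star\leq2a .$$
Equality forces $\vartheta_\star=\vartheta$, $p'=\gamma(s')+aN_\star$ and $p=\gamma(s)-aN_\star$. So $\gamma(s')-\gamma(s)$ is a non-zero multiple of $T_\star$, and the monotone function $\gamma\cdot n_\star$ is constant between $s$ and $s'$. We put the origin at $\gamma(s)$. Then $\gamma\cdot n_\star\leq0$ near $s'$ and $\gamma\cdot n_\star\geq0$ near $s$.

Let $x^\perp$ denote the component of $x$ orthogonal to $T_\star$. If $x\in\Omega$ is close to $p'$, then $x^\perp\cdot n_\star>0$, and its nearest point $y\in\gamma$ satisfies $y^\perp=-d\,n_\star$ with $d\geq0$. Hence:
$$|x^\perp|\leq|x^\perp+d\,n_\star|\leq|x-y|<a .$$
Near $p$ both signs are reversed and the conclusion is the same. The other points of the segment satisfy $|x^\perp|<a$. Thus (C) holds with $\Cy=\{|x^\perp|<a\}$, and Theorem~\ref{repulsion} applies.

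\end{document}
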